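\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{An Elimination Proof of Tchakaloff's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curto and Fialkow used duality to extend Tchakaloff's Theorem on positive
quadrature rules to measures with unbounded support. The shortest known proofs,
which go back to Richter, use a separating hyperplane instead. We give a proof
that needs neither: split the domain according to the sign of one function,
eliminate that function from the others, and rescale. The argument is
self-contained and yields the real and complex theorems of Curto and Fialkow in
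the stronger form due to Richter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Tchakaloff \cite[Th\'eor\`eme II]{TCH} showed that, on polynomials of bounded
degree, integration against a nonnegative density of compact support can be
replaced by a finite sum with positive weights. The hypotheses on the measure
were relaxed by Mysovskikh \cite{MYS}, by Putinar \cite{PUT}, and by Curto and
Fialkow \cite{CF}. This note proves the theorem of Curto and Fialkow by an
induction whose step is a row operation of Gaussian elimination.

We keep the notation of \cite{CF}. Thus $\mathbb{R}_{m,d}[t]$ consists of the
real polynomials in $t=(t_1,\dots,t_d)$ of degree at most $m$. A positive Borel
measure $\mu$ on $\mathbb{R}^d$ \textit{has moments up to degree} $m$ if all
these polynomials are $\mu$-integrable. A \textit{quadrature rule} for $\mu$ of
\textit{degree} $m$ and \textit{size} $N$ is then an identity
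\[
\int p\,d\mu=\sum_{k=1}^{N}\rho_k\,p(x_k)\qquad(p\in\mathbb{R}_{m,d}[t])
\]
with nodes $x_k\in\supp\mu$ and weights $\rho_k>0$. Put
$N_{m,d;\mu}:=\dim\bigl(\mathbb{R}_{m,d}[t]|_{\supp\mu}\bigr)$. The main result
of \cite{CF} reads as follows.

\begin{theorem}[{Generalized Tchakaloff Theorem, real case \cite{CF}}]
\label{thmCF}
If a positive Borel measure $\mu$ on $\mathbb{R}^d$ has moments up to degree
$n\geq1$, then it has a quadrature rule of degree $n-1$ and size at most
$1+N_{n-1,d;\mu}$.
\end{theorem}

It is known that neither the moments of degree $n$ nor the additional node is
needed. We prove the theorem in this stronger form.

\begin{theorem}[{cf.\ \cite[Satz 4]{RIC}, \cite{BT}}]\label{thmmain}
If a positive Borel measure $\mu$ on $\mathbb{R}^d$ has moments up to degree
$m\geq0$, then it has a quadrature rule of degree $m$ and size at most
$N_{m,d;\mu}$.
\end{theorem}

\begin{remark}
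Theorem \ref{thmmain} is a case of a result on arbitrary integrable functions
(Theorem \ref{thmR} below), found by Richter \cite{RIC} and Rogosinski
\cite{ROG} and proved again by Bayer and Teichmann \cite{BT}; see
\cite[Section 1.4]{DID} for the history. It shows that a truncated moment
sequence represented by a nonzero measure on a closed set is also represented
by a finitely atomic measure on that set, which answers a question in
\cite[Section 1]{CF}. Our contribution is the proof, and not any of these
statements.
\end{remark}

The proof in \cite{CF} combines weak-$*$ compactness, the Riesz Representation
Theorem, a convergence result of Stochel, the Krein--Milman Theorem and the
duality between $L^1$ and $L^\infty$. The recent constructions in \cite{BNT} and
\cite{NSU} use random sampling and concentration estimates, and give additional
control of the weights. The simplest earlier proof known to us, and the closest
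to ours, is Richter's (see \cite[Theorem 1.13]{DID}, and \cite{BT} for a
variant). In its shortest form it runs as follows. Suppose that the integral is
not in the convex cone generated by the point evaluations. The separation
theorem then supplies a nonzero function $p\geq0$ in the given space with
$\int p\,d\mu\leq0$. Hence $\mu$ is concentrated on $\{p=0\}$, and one concludes
by induction on the dimension (or at once, for polynomials on $\supp\mu$).
Carath\'eodory's Theorem then bounds the number of nodes. The work here lies in
the existence of $p$. The cone need not be closed, so taking a nearest point is
not enough; one also needs some theory of relative interiors, or a Hahn--Banach
argument.

We remove this step. Rather than look for a function that has one sign on the
domain, we take \textit{any} of the given functions and cut the domain into the
three pieces on which it has one sign. On a piece where it is nonzero, a row
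operation makes the other moment equations homogeneous, and the remaining
equation is solved by rescaling. This is Proposition \ref{prop}. It uses no
theorem on convex sets, no topology and no approximation. In Section \ref{sec3}
we discard the surplus nodes by the usual argument of Carath\'eodory \cite{CAR}
and Steinitz \cite{STE}, which we write out. These two steps are the whole proof.

Induction on the number of functions is already in Richter's proof. Sorting by
sign in order to eliminate an equation is the idea behind Fourier--Motzkin
elimination and Dines's method for positive solutions of linear systems
\cite{DIN1} (see also \cite{DIN2} for functions), and that method suggested our
argument. Dines combines each positive term with each negative one, whereas we
treat the positive and negative pieces independently. We have not found the
resulting proof in the literature.

\section{Signs and finitely atomic representing measures}\label{sec2}

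Let $\mu$ be a positive measure on an arbitrary measurable space. Functions are
real-valued and defined at every point of the set under consideration; we do not
identify functions that agree almost everywhere. A \textit{finitely atomic
measure on} a set $A$ is a sum
\[
\nu=\sum_{k=1}^{N}\rho_k\delta_{x_k},\qquad
1\leq N<\infty,\quad\rho_k>0,\quad x_k\in A.
\]
The requirement $N\geq1$ matters: it gives the next result content when all the
integrals vanish, and the induction uses that case.

\begin{proposition}\label{prop}
Let $A$ be a measurable set with $\mu(A)>0$, and let $f_1,\dots,f_r$ $(r\geq0)$
be integrable on $A$. Then there is a finitely atomic measure $\nu$ on $A$ with
\[
\int f_i\,d\nu=\int_A f_i\,d\mu\qquad(1\leq i\leq r).
\]
\end{proposition}

\begin{proof}
We use induction on $r$, for all sets and functions at once. If $r=0$, take
$\nu=\delta_x$ for any $x\in A$.

Let $r\geq1$. Split $A$ into the three sets where $f_r>0$, $f_r<0$ and $f_r=0$.
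Solutions for those of positive measure (there is at least one) add up to a
solution for $A$. So we may assume that $A$ is one of these sets. If $f_r=0$ on
$A$, apply the induction hypothesis to $f_1,\dots,f_{r-1}$.

Otherwise $\int_Af_r\,d\mu\neq0$, so there are constants $c_i$ with
\[
\int_A(f_i-c_if_r)\,d\mu=0\qquad(1\leq i<r).
\]
By the induction hypothesis, some finitely atomic $\nu$ on $A$ satisfies
\begin{equation}\label{eqhom}
\int(f_i-c_if_r)\,d\nu=0\qquad(1\leq i<r).
\end{equation}
The numbers $\int f_r\,d\nu$ and $\int_Af_r\,d\mu$ are both nonzero and have the
sign of $f_r$. Multiplying $\nu$ by a positive constant makes them equal and
preserves \eqref{eqhom}. Then
$\int f_i\,d\nu=c_i\int_Af_r\,d\mu=\int_Af_i\,d\mu$ for $i<r$ as well.
\end{proof}

\begin{remark}
The proof uses only that the integral is linear, is additive over finite
partitions, vanishes over null sets, and is positive for a strictly positive
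function on a set of positive measure. The rest is finitely many arithmetic
operations and comparisons. Separation cannot be obtained by such operations
alone, since it depends on the completeness of $\mathbb{R}$: no nonzero rational
linear functional is nonnegative on the cone
$\{(a,b)\in\mathbb{Q}^2:b\geq\sqrt2\,a\}$.
\end{remark}

\begin{example}
Let $\mu$ be the standard Gaussian measure on $\mathbb{R}$ and
$(f_1,f_2,f_3)=(t^2,t,1)$. Eliminating $1$ leaves $(t^2-1,t)$, and we cut at $0$.
On each half-line $t^2-1$ already has integral zero, so eliminating $t$ leaves
it unchanged, and we cut at $\pm1$. Thus any four points, one from each of the
four open intervals, are the nodes of a quadrature rule of degree $2$. For the
points $-2,-\frac12,\frac12,2$ the rescalings give the weights
$\frac1{10},\frac25,\frac25,\frac1{10}$.
\end{example}

\section{An elimination proof of Tchakaloff's Theorem}\label{sec3}

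It remains to bound the number of nodes. This costs nothing more in Richter's
generality.

\begin{theorem}[{cf.\ \cite[Satz 4]{RIC}}]\label{thmR}
Let $\mu$ be a positive measure, $A$ a measurable set, and $V$ a
finite-dimensional real vector space of integrable functions on $A$. Then there
are an integer $N$ with $0\leq N\leq\dim V$, points $x_1,\dots,x_N\in A$ and
weights $\rho_1,\dots,\rho_N>0$ such that
\begin{equation}\label{eqrule}
\int_Af\,d\mu=\sum_{k=1}^{N}\rho_kf(x_k)\qquad(f\in V).
\end{equation}
\end{theorem}

\begin{proof}
If $\mu(A)=0$, take $N=0$. Otherwise Proposition \ref{prop}, applied to a basis
of $V$, gives an identity \eqref{eqrule}. Choose one with $N\geq0$ least, and
suppose that $N>\dim V$. The evaluations at $x_1,\dots,x_N$ are then linearly
dependent on $V$, say
\[
\sum_{k=1}^{N}a_kf(x_k)=0\qquad(f\in V),
\]
where, after a change of sign if necessary, some $a_k$ is positive. Put
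$s:=\min\{\rho_k/a_k:a_k>0\}$. The weights $\rho_k-sa_k$ also satisfy
\eqref{eqrule}. They are nonnegative, and at least one is zero. Deleting the
zero terms contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thmCF} and \ref{thmmain}]
Let $K:=\supp\mu$. Its complement is a countable union of open balls of measure
zero, so $\mu(\mathbb{R}^d\setminus K)=0$. Theorem \ref{thmR} with $A=K$ and
$V=\mathbb{R}_{m,d}[t]|_K$ is therefore Theorem \ref{thmmain}. Taking $m=n-1$
gives Theorem \ref{thmCF}.
\end{proof}

We finish with the complex case. Write $\mathbb{C}_{m,d}[z,\bar z]$ for the
complex polynomials of degree at most $m$ in
$z_1,\dots,z_d,\bar z_1,\dots,\bar z_d$. The next statement contains
\cite[Theorem 3.1]{CF} (take $m=n-1$) and \cite[Theorem 3.5]{CF} (take $K$
compact).

\begin{theorem}\label{thmC}
Let $\mu$ be a positive Borel measure on $\mathbb{C}^d$ with support $K$ and
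with moments up to degree $m$. Then there are
$N\leq\dim_{\mathbb{C}}\bigl(\mathbb{C}_{m,d}[z,\bar z]|_K\bigr)$ points
$w_k\in K$ and weights $\rho_k>0$ such that
\[
\int p(z,\bar z)\,d\mu(z)=\sum_{k=1}^{N}\rho_k\,p(w_k,\bar w_k)
\qquad(p\in\mathbb{C}_{m,d}[z,\bar z]).
\]
\end{theorem}

\begin{proof}
Identify $\mathbb{C}^d$ with $\mathbb{R}^{2d}$ and let
$V:=\mathbb{R}_{m,2d}[t]|_K$. Taking real and imaginary parts gives
$\mathbb{C}_{m,d}[z,\bar z]|_K=V\oplus iV$, a space of complex dimension
$\dim_{\mathbb{R}}V$. The rule of Theorem \ref{thmmain} is exact on $V$, and
hence on $V\oplus iV$.
\end{proof}

\end{document}
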